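\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\gs}{{\gamma^*}}
\newcommand{\df}{\coloneqq}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Uniqueness for subquadratic viscous HJB equations]
{An elementary proof of uniqueness for subquadratic viscous HJB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapostathis, Biswas and Caffarelli proved that, for $\gamma\in(1,2)$, the equation
$-\Delta u+\frac1\gamma\abs{Du}^\gamma=f-\lambda$ on $\Rd$ has exactly one positive
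solution up to additive constants, provided $f$ is coercive and
$\abs{Df}\le\kappa_0(1+\abs{f}^{2-1/\gamma})$. They also identified $\lambda$ with
the value of a linear program over measures, and showed that this program has a
single minimizer. We give a shorter proof of the whole theorem. The original one
rests on a pointwise bound for $\abs{Du}^2/u$, derived from a Bernstein estimate
and a Harnack-type argument. We need no pointwise bound on $Du$. Instead, we
dominate an arbitrary subsolution by a smooth function obtained by local averaging,
and estimate the derivatives of this function by one integration by parts and the
Poincar\'e inequality. The argument works for every $\gamma>1$ and for more general
Hamiltonians, and it allows potentials that oscillate arbitrarily fast.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the ergodic Hamilton--Jacobi--Bellman (HJB) equation
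\begin{equation}\label{EP}\tag{\textsf{EP}}
-\Delta u+\frac1\gamma\abs{Du}^\gamma \,=\, f-\lambda\qquad\text{in }\Rd\,,
\end{equation}
where $\gamma>1$ and the unknowns are $u\in C^2(\Rd)$ and the eigenvalue
$\lambda\in\RR$. The potential $f$ is \emph{coercive}, meaning that
$f(x)\to\infty$ as $\abs{x}\to\infty$. A \emph{subsolution} is a $C^2$ function
which satisfies \eqref{EP} with $\le$ in place of equality, and the critical value is
\[
\lambda^*\,\df\,\sup\,\{\lambda\in\RR\colon \text{\eqref{EP} has a subsolution}\}\,.
\]
Since constants can be added to $u$, the study of solutions bounded from below
reduces to that of positive solutions, and uniqueness is always meant modulo constants.

Ichihara \cite{Ich} established uniqueness for potentials with power growth.
Barles and Meireles \cite{BM} obtained it for all locally Lipschitz coercive $f$
when $\gamma\ge2$, but still required power growth when $\gamma<2$.
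Arapostathis, Biswas and Caffarelli \cite[Theorem~2.1]{ABC} then treated
$\gamma\in(1,2)$ under the following much weaker hypothesis.

\medskip
\begin{itemize}
\item[\textsf{(A1)}] {\slshape $f$ is coercive and locally Lipschitz, and
$\abs{Df}\le\kappa_0\bigl(1+\abs{f}^{2-\frac1\gamma}\bigr)$ a.e.\ for some
constant $\kappa_0$.}
\end{itemize}
\medskip

The heart of their proof is the inequality $\abs{Du}^2\le Cuf$ for positive
solutions (suitably normalized). It combines the Bernstein gradient estimate of
\cite{LL,Ich} with a lower bound on $u$, which is obtained by rescaling and a
Harnack-type lemma. Uniqueness of the optimal measure takes a further argument,
involving the existence of densities and convex combinations of controls. In their
extension to systems, Arapostathis, Biswas and Roychowdhury \cite{ABR} derive the
lower bound from a barrier, under an additional hypothesis on $f$, but retain the
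Bernstein estimate. The theorem is an ingredient in the large-time analysis of
\cite{QR}.

We prove all three assertions of \cite[Theorem~2.1]{ABC}, for every $\gamma>1$,
without any of these steps; see Theorem~\ref{T2.1}. Apart from calculus and the
Poincar\'e inequality, we quote only two earlier results, both of which are also
used in \cite{ABC}. One is the existence theorem of \cite{BM}, and the other is the
classical Lyapunov criterion for invariant measures of a linear operator. They are
stated as \textsf{(F1)} and \textsf{(F2)} below. Section~\ref{S3} extends the
result to other Hamiltonians and rougher potentials.

\subsection{Outline of the method}

We work with the linear program of \cite{ABC}. With
$\gs\df\frac{\gamma}{\gamma-1}$, set
\[
\cA g(x,\xi)\,\df\,-\Delta g(x)+\xi\cdot Dg(x)\,,\qquad
F(x,\xi)\,\df\,f(x)+\frac1\gs\abs{\xi}^\gs\,,\qquad (x,\xi)\in\Rd\times\Rd\,.
\]
Let $\cM$ consist of the Borel probability measures $\mu$ on $\Rd\times\Rd$ under
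which $\cA g$ is integrable, with integral zero, for each $g\in C^2_c(\Rd)$. Put
$\cM_F\df\{\mu\in\cM\colon\mu(F)<\infty\}$, and write $\cM_F^*$ for the set of
minimizers in
\begin{equation}\label{LP}\tag{\textsf{LP}}
\overline\lambda\,\df\,\inf_{\mu\in\cM}\,\mu(F)\,.
\end{equation}

For $v\in C^2(\Rd)$ define the continuous vector field
$\xi_v\df\abs{Dv}^{\gamma-2}Dv$, equal to $0$ where $Dv=0$, and the function
\[
G_v(x,\xi)\,\df\,\frac1\gs\abs{\xi}^\gs-\xi\cdot Dv(x)+\frac1\gamma\abs{Dv(x)}^\gamma\,.
\]
By Young's inequality $G_v\ge0$, and $G_v(x,\xi)=0$ exactly when $\xi=\xi_v(x)$.
A subsolution $v$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{EG}
\cA v\,\le\,F-\lambda-G_v\,,
\end{equation}
with equality if $v$ is a solution. If $v$ were an admissible test function,
integration would give $\lambda+\mu(G_v)\le\mu(F)$ for $\mu\in\cM_F$, and the theorem
follows quickly from this inequality. The difficulty is the growth of $v$ at infinity.

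In \cite{ABC} a solution is cut off from above by a concave function. This creates
an error of the wrong sign which is quadratic in the gradient, and so calls for a
pointwise estimate. We first subtract from $v$ a smooth function $P_n$, chosen so
that $v-P_n\to-\infty$ at infinity. The difference is then cut off from below, and
the quadratic error has the favorable sign. The functions $P_n$ vanish on larger and
larger balls and satisfy $\abs{\cA P_n}\le CF$, so their contribution disappears by
dominated convergence. They need only dominate $v$, not approximate it, and the
constant $C$ need not be small. This is why crude averaged estimates suffice.

The length scale $f^{-1/\gs}$ and the truncation in Lemma~\ref{L2.4} also appear in
\cite{ABC}. Averaging over balls of slowly varying radius is Whitney's device
(see \cite[Chapter~VI]{Stein}), and testing a differential inequality with a power
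of a cutoff, as in Lemma~\ref{L2.1}, is standard (see \cite{MP,DP}). What we add is
the use of these tools to construct $P_n$.

\subsection{Notation}

We write $B_\rho(x)$ for the open ball with center $x$ and radius $\rho$,
$a_\pm\df\max(\pm a,0)$, and $\mu(h)\df\int h\,\D\mu$. We fix
$\varphi\in C_c^\infty(B_1(0))$ with $0\le\varphi\le1$ and $\varphi(x)=1$ for
$\abs{x}\le\frac12$, and we let $\omega(x)\df(1+\abs{x}^2)^{1/2}$. Thus
$\abs{D\omega}\le1$ and $\abs{\Delta\omega}\le d$. The letter $C$ stands for positive
constants which may depend on $d$, $\gamma$, $f$ and $\lambda$, but not on $x$,
$\xi$ or $n$.

\section{Main results}\label{S2}

In this section $\gamma>1$ and \textsf{(A1)} is in force. Adding a constant to $f$
preserves \textsf{(A1)} and shifts $\lambda$, $\lambda^*$, $\overline\lambda$ and $F$
by that constant. We may therefore assume $f\ge1$.

Since $2-\frac1\gamma=1+\frac1\gs$, hypothesis \textsf{(A1)} gives
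$\abs{D(f^{-1/\gs})}\le2\kappa_0/\gs$ a.e. Hence, for a small fixed $\delta>0$, the
function $r\df\delta f^{-1/\gs}$ satisfies
\begin{equation}\label{Er}
0<r\le1\,,\qquad \abs{r(x)-r(y)}\,\le\,\tfrac18\abs{x-y}\,,\qquad
C^{-1}r^{-\gs}\,\le\,f\,\le\,Cr^{-\gs}\,.
\end{equation}
We make no other use of the bound on $Df$. It follows from \eqref{Er} that
\begin{equation}\label{Eslow}
\tfrac12\,r(x)\,\le\,r(y)\,\le\,2r(x)\qquad\text{whenever }\abs{y-x}\le4r(x)\,.
\end{equation}
Let $B^x\df B_{2r(x)}(x)$, and denote by $[h]_x$ the Lebesgue mean of a function $h$
over $B^x$.

The first lemma contains all that we need to know about subsolutions.

\begin{lemma}\label{L2.1}
If $v$ is a subsolution of \eqref{EP}, then for all $x\in\Rd$,
\[
\bigl[\abs{Dv}\bigr]_x\,\le\,C\,r(x)^{1-\gs}\,,\qquad
v(x)\,\le\,[v]_x+C\,r(x)^{2-\gs}\,.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $\rho=r(x)$. By \eqref{Er} and \eqref{Eslow},
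\begin{equation}\label{PL2.1}
-\Delta v+\tfrac1\gamma\abs{Dv}^\gamma\,\le\,C_1\rho^{-\gs}
\qquad\text{in }B_{4\rho}(x)\,,
\end{equation}
with $C_1$ independent of $x$. Multiply by $\zeta^\gs$, where
$\zeta(y)=\varphi\bigl(\frac{y-x}{4\rho}\bigr)$, and integrate by parts. Since
$(\gs-1)\gamma=\gs$, Young's inequality gives
\begin{align*}
\frac1\gamma\int\zeta^\gs\abs{Dv}^\gamma
&\,\le\,C\rho^{d-\gs}+\gs\int\zeta^{\gs-1}\abs{Dv}\,\abs{D\zeta}\\
&\,\le\,C\rho^{d-\gs}+\frac1{2\gamma}\int\zeta^\gs\abs{Dv}^\gamma
+C\int\abs{D\zeta}^\gs\,.
\end{align*}
The last integral is at most $C\rho^{d-\gs}$, and $\zeta=1$ on $B^x$. Therefore
$[\abs{Dv}^\gamma]_x\le C\rho^{-\gs}$, and the first estimate follows by Jensen's
inequality. Also, by \eqref{PL2.1}, the function
$y\mapsto v(y)+C_1\rho^{-\gs}\abs{y-x}^2$ is subharmonic in $B^x$. Its mean value
inequality gives the second estimate.
\end{proof}

Next we define a smooth average at scale $r$. For locally Lipschitz $h$, let
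\[
Sh(x)\,\df\,\frac1{N(x)}\int_\Rd\psi(x,y)\,h(y)\,\D y\,,\qquad
\psi(x,y)\,\df\,\varphi\Bigl(\frac{x-y}{r(y)}\Bigr)\,,\qquad
N(x)\,\df\,\int_\Rd\psi(x,y)\,\D y\,.
\]
The radius is evaluated at $y$, so $Sh$ is smooth even though $r$ is only Lipschitz.
The operator $S$ is linear, preserves inequalities, and fixes constants.

\begin{lemma}\label{L2.2}
The value $Sh(x)$ depends only on the restriction of $h$ to $B^x$, and
\[
\bigl\lvert Sh(x)-[h]_x\bigr\rvert+r(x)\,\abs{D(Sh)(x)}+r(x)^2\,\abs{D^2(Sh)(x)}
\,\le\,C\,r(x)\,\bigl[\abs{Dh}\bigr]_x\,,
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
If $\abs{x-y}\le r(y)$, then $\abs{x-y}\le r(x)+\frac18\abs{x-y}$, so $y\in B^x$.
This proves the first claim and, with \eqref{Eslow}, shows that
$\abs{D_x^j\psi(x,y)}\le Cr(x)^{-j}\mathbf 1_{B^x}(y)$ for $j=0,1,2$. Hence
$\abs{D^jN}\le Cr^{d-j}$. If $\abs{x-y}\le\frac14r(x)$, then
$\abs{x-y}\le\frac12r(y)$ and $\psi(x,y)=1$. Hence $N\ge C^{-1}r^d$. By the quotient
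rule, the kernel $k=\psi/N$ satisfies
$\abs{D_x^jk(x,y)}\le Cr(x)^{-d-j}\mathbf 1_{B^x}(y)$. Thus, for every constant $c$
and $j=0,1,2$,
\[
\abs{D^j(Sh-c)(x)}\,=\,\biggl\lvert\int_\Rd D_x^jk(x,y)\bigl(h(y)-c\bigr)\,\D y\biggr\rvert
\,\le\,C\,r(x)^{-j}\,\bigl[\abs{h-c}\bigr]_x\,.
\]
For a given $x$ take $c=[h]_x$. The $L^1$ Poincar\'e inequality on $B^x$ reads
$[\abs{h-c}]_x\le Cr(x)[\abs{Dh}]_x$, and the result follows.
\end{proof}

These two lemmas produce the functions $P_n$.

\begin{lemma}\label{L2.3}
For every subsolution $v$ of \eqref{EP} there are smooth functions $P_n$, $n\ge1$,
such that
\begin{enumerate}
\item[(a)] $P_n-v$ is coercive for each $n$;
\item[(b)] $\abs{\cA P_n}\le CF$ on $\Rd\times\Rd$ for all $n$;
\item[(c)] on any given ball, $P_n$ vanishes for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{L2.1} and~\ref{L2.2} give $Sv\ge v-Cr^{2-\gs}$, while
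$S(r^{2-\gs})\ge C^{-1}r^{2-\gs}$ by \eqref{Eslow}. So we can fix a constant $M$ with
$S(v+Mr^{2-\gs})\ge v$. Define
\[
w\,\df\,v+Mr^{2-\gs}+\omega\,,\qquad P_n\,\df\,S\bigl((w-n)_+\bigr)\,.
\]
Since $B^x\subset B_2(x)$ and $w$ is locally bounded, (c) holds. The same inclusion
gives $S\omega\ge\omega-2$. Hence $P_n\ge Sw-n\ge v+\omega-2-n$, which proves (a).

By \eqref{Er}, we have $\abs{D(r^{2-\gs})}+\abs{D\omega}\le Cr^{1-\gs}$ a.e.
Together with Lemma~\ref{L2.1} and \eqref{Eslow}, this yields
$[\abs{Dw}]_x\le Cr(x)^{1-\gs}$. As $\abs{D(w-n)_+}\le\abs{Dw}$ a.e.,
Lemma~\ref{L2.2} shows that $\abs{DP_n}\le Cr^{1-\gs}$ and
$\abs{D^2P_n}\le Cr^{-\gs}$. By Young's inequality and \eqref{Er},
\[
\abs{\cA P_n}\,\le\,C\bigl(r^{-\gs}+\abs{\xi}\,r^{1-\gs}\bigr)
\,\le\,C\bigl(r^{-\gs}+\abs{\xi}^\gs\bigr)\,\le\,CF\,.\qedhere
\]
\end{proof}

Coercive functions can always be used as test functions in one direction.

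\begin{lemma}\label{L2.4}
Let $\mu\in\cM$, and let $z\in C^2(\Rd)$ be coercive. If $h$ is a Borel function
with $\cA z\ge h$ $\mu$-a.e.\ and $\mu(h_-)<\infty$, then $\mu(h)\le0$.
\end{lemma}

\begin{proof}
Take a smooth concave $\chi\colon\RR\to\RR$ with $\chi'=1$ on $(-\infty,0]$ and
$\chi=0$ on $[1,\infty)$. For each $m$ we have $\chi(z-m)\in C_c^2(\Rd)$, and
\[
\cA\bigl(\chi(z-m)\bigr)\,=\,\chi'(z-m)\,\cA z-\chi''(z-m)\,\abs{Dz}^2
\,\ge\,\chi'(z-m)\,h\qquad\mu\text{-a.e.}
\]
Therefore $\mu\bigl(\chi'(z-m)\,h\bigr)\le0$. As $m\to\infty$, the nonnegative
functions $\chi'(z-m)$ increase to $1$. Apply monotone convergence to $h_+$ and $h_-$.
\end{proof}

We can now justify the integration of \eqref{EG}.

\begin{lemma}\label{L2.5}
If $v$ is a subsolution of \eqref{EP} with eigenvalue $\lambda$, then
\begin{equation}\label{Ekey}
\lambda+\mu(G_v)\,\le\,\mu(F)\qquad\forall\,\mu\in\cM_F\,.
\end{equation}
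Consequently, $\lambda^*\le\overline\lambda$.
\end{lemma}

\begin{proof}
By \eqref{EG}, the coercive function $z=P_n-v$ satisfies
$\cA z\ge h\df\lambda+G_v-F+\cA P_n$, and $h_-\le CF$ by Lemma~\ref{L2.3}\,(b). So
Lemma~\ref{L2.4} gives
\[
\lambda+\mu(G_v)\,\le\,\mu(F)-\mu(\cA P_n)\,.
\]
By Lemma~\ref{L2.3}\,(b),\,(c) and dominated convergence, $\mu(\cA P_n)\to0$. This
proves \eqref{Ekey}. The last claim follows since $G_v\ge0$.
\end{proof}

Here are the two results that we quote.

\medskip
\begin{itemize}
\item[\textsf{(F1)}] {\slshape If $f$ is locally Lipschitz and coercive, then for
some $\lambda$ the equation \eqref{EP} has a $C^2$ solution which is bounded from
below.} This is \cite[Theorem~2.6]{BM}, after a dilation of $\Rd$.
\smallskip
\item[\textsf{(F2)}] {\slshape Let $b\colon\Rd\to\Rd$ be continuous, and suppose that
$z$ and $-\Delta z+b\cdot Dz$ are both coercive for some $z\in C^2(\Rd)$. Then exactly
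one Borel probability measure $\nu$ on $\Rd$ satisfies
\begin{equation}\label{EFP}
\int_\Rd\bigl(-\Delta g+b\cdot Dg\bigr)\,\D\nu\,=\,0\qquad\forall\,g\in C_c^2(\Rd)\,,
\end{equation}
and it has an everywhere positive density.} This is Khasminskii's criterion, in the
form found in \cite{BR,BRS} and \cite[Sections~1.7, 2.4 and~4.1]{BKRS}.
\end{itemize}
\medskip

\begin{lemma}\label{L2.6}
Let $u$ be a positive solution of \eqref{EP} with eigenvalue $\lambda$. Then
\eqref{EFP} with $b=\xi_u$ has a unique probability solution $\nu_u$, and $\nu_u$ has
a positive density. The measure
\[
\mu_u(\D x,\D\xi)\,\df\,\nu_u(\D x)\,\delta_{\xi_u(x)}(\D\xi)
\]
belongs to $\cM$ and satisfies $\mu_u(F)\le\lambda$.
\end{lemma}

\begin{proof}
We have $\abs{\cA\omega}\le d+\abs{\xi}\le C_2F$ for some constant $C_2$. For
$0<\varepsilon<1/C_2$ the function $z=u+\varepsilon\omega$ is coercive, and the case
of equality in \eqref{EG} gives
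\[
\cA z\,\ge\,(1-\varepsilon C_2)F-\lambda\qquad\text{on the set }\{\xi=\xi_u(x)\}\,.
\]
Thus \textsf{(F2)} applies with $b=\xi_u$ and provides $\nu_u$, and \eqref{EFP} says
that $\mu_u\in\cM$. By Lemma~\ref{L2.4}, $(1-\varepsilon C_2)\,\mu_u(F)\le\lambda$.
Now let $\varepsilon\to0$.
\end{proof}

For $\gamma\in(1,2)$, the following is \cite[Theorem~2.1]{ABC}.

\begin{theorem}\label{T2.1}
Let $\gamma>1$, and suppose that $f$ satisfies \textup{\textsf{(A1)}}.
\begin{enumerate}
\item[(a)] If $u$ is a positive solution of \eqref{EP} with eigenvalue $\lambda$,
then $\mu_u(F)=\lambda=\overline\lambda=\lambda^*$.
\item[(b)] The problem \eqref{LP} has exactly one minimizer.
\item[(c)] The equation \eqref{EP} has a positive solution, and any two positive
solutions differ by a constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{L2.5} and~\ref{L2.6}, which give
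\[
\lambda\,\le\,\lambda^*\,\le\,\overline\lambda\,\le\,\mu_u(F)\,\le\,\lambda\,.
\]

By \textsf{(F1)} there is a positive solution $u$, and $\mu_u\in\cM_F^*$ by (a). Let
$\mu$ be any element of $\cM_F^*$. Then $\mu(F)=\lambda$, so \eqref{Ekey} forces
$\mu(G_u)=0$. This means that $\xi=\xi_u(x)$ for $\mu$-a.e.\ $(x,\xi)$, that is,
$\mu=\nu(\D x)\,\delta_{\xi_u(x)}(\D\xi)$ with $\nu$ the first marginal of $\mu$.
Since $\mu\in\cM$, the measure $\nu$ solves \eqref{EFP} with $b=\xi_u$. Hence
$\nu=\nu_u$ and $\mu=\mu_u$, which proves (b).

If $\tilde u$ is another positive solution, then $\mu_{\tilde u}=\mu_u$ by (a) and
(b). So the continuous fields $\xi_{\tilde u}$ and $\xi_u$ agree $\nu_u$-a.e., and
therefore everywhere, because $\nu_u$ has a positive density. The map
$p\mapsto\abs{p}^{\gamma-2}p$ is injective, so $D\tilde u=Du$. This proves (c).
\end{proof}

\section{General Hamiltonians}\label{S3}

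The equation was never differentiated in Section~\ref{S2}. For this reason the same
proof applies to
\begin{equation}\label{EP2}
-\Delta u+H(x,Du)\,=\,f-\lambda\qquad\text{in }\Rd\,,
\end{equation}
with no assumption on the derivatives of $f$ or $H$ with respect to $x$. This should
be compared with \cite[Theorem~3.1]{ABC}, where both are needed.

\medskip
\begin{itemize}
\item[\textsf{(A2)}] {\slshape There are constants $\gamma>1$ and $c_0\ge1$ for which
the following hold.
\begin{enumerate}
\item[(i)] $f$ is continuous and coercive, and
$c_0^{-1}r^{-\gs}\le1+\abs{f}\le c_0r^{-\gs}$ for some $r\colon\Rd\to(0,1]$ with
Lipschitz constant at most $\frac18$.
\item[(ii)] $H$ and $D_pH$ are continuous on $\Rd\times\Rd$, the map
$p\mapsto H(x,p)$ is strictly convex, and
$c_0^{-1}\abs{p}^\gamma-c_0\le H(x,p)\le c_0(1+\abs{p}^\gamma)$.
\end{enumerate}}
\end{itemize}
\medskip

Let $L(x,\xi)\df\sup_p\{\xi\cdot p-H(x,p)\}$, and redefine
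\[
F\,\df\,f+L\,,\qquad \xi_v(x)\,\df\,D_pH\bigl(x,Dv(x)\bigr)\,,\qquad
G_v\,\df\,L(x,\xi)-\xi\cdot Dv+H(x,Dv)\,.
\]
The objects $\lambda^*$, $\overline\lambda$, $\cM_F^*$ and $\mu_u$ now refer to
\eqref{EP2} and to these definitions.

\begin{theorem}\label{T3.1}
Assume \textup{\textsf{(A2)}}, and let $u$ be a positive solution of \eqref{EP2} with
eigenvalue $\lambda$. Then $\mu_u(F)=\lambda=\overline\lambda=\lambda^*$ and
$\cM_F^*=\{\mu_u\}$. Every other positive solution differs from $u$ by a constant.
\end{theorem}

\begin{proof}
The upper bound on $H$ gives $L\ge C^{-1}\abs{\xi}^\gs-c_0$. After adding a constant
to $f$, we may assume that $f\ge2c_0$. Then \eqref{Er} holds, and
$f+\abs{\xi}^\gs\le CF$. The latter is the only property of $F$ needed for the bounds
on $\cA P_n$ and $\cA\omega$ in Lemmas~\ref{L2.3} and~\ref{L2.6}. The lower bound on
$H$ gives \eqref{PL2.1} with $c_0^{-1}$ in place of $\frac1\gamma$, so
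Lemma~\ref{L2.1} remains valid. Lemmas~\ref{L2.2} and~\ref{L2.4} do not involve $H$.
By convex duality, $G_v\ge0$ with equality exactly when $\xi=\xi_v(x)$, and
\eqref{EG} holds as before. Thus Lemmas~\ref{L2.5} and~\ref{L2.6} are unchanged.
Finally, $p\mapsto D_pH(x,p)$ is injective by strict convexity. The proof of
Theorem~\ref{T2.1} now applies, with the given solution $u$ taking the place of
\textsf{(F1)}.
\end{proof}

\begin{remark}
For \eqref{EP} with $f$ locally Lipschitz, \textsf{(F1)} still supplies a positive
solution. Hence Theorem~\ref{T2.1} holds for every locally Lipschitz $f$ satisfying
\textsf{(A2)}\,(i). An example which violates \textsf{(A1)} is
$f(x)=(1+\abs{x}^2)\bigl(2+\sin e^{\abs{x}}\bigr)$, for which one can take
$r=\delta\,\omega^{-2/\gs}$ with $\delta$ small.
\end{remark}

\end{document}
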